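\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\K{\mathbb{K}}
\def\sS{\mathsf{S}}
\def\sC{\mathsf{C}}
\def\sR{\mathsf{R}}
\def\sH{\mathsf{H}}
\def\ad{\mathrm{ad}}

\begin{document}

\title{A Full Bott Period of Topological Insulators and Superconductors from Type I Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of topological insulators and superconductors has period eight in the spatial dimension $d$. Ryu and Takayanagi realized it with pairs of D-branes for $d\le4$, and found that open string tachyons prevent their construction from going higher. In this paper we remove this restriction. Using the 32 D9-branes of type I string theory on compact flat manifolds, we realize a generator of each of the forty nonzero entries of the periodic table with $1\le d\le8$. At leading order in the string coupling the backgrounds have no open or closed string tachyons, and their Ramond-Ramond tadpoles cancel. For thirty-nine entries the Dirac representative is the only light fermion in the entire spectrum, and its domain wall is also free of tachyons. The last entry, class CI in $d=7$, cannot be obtained in this form, and we obtain it from a bundle without vector structure. For $d=1,3,4,5,6,8$ the construction gives every massive Dirac theory up to an explicit number of flavors, with all of its internal, antiunitary and point group symmetries. No higher dimension is possible in type I theory.
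\end{abstract}

\maketitle

\section{Introduction}

The quantum Hall effect showed that a gapped system of electrons can carry a topological invariant, and that this invariant forces gapless modes onto the boundary. The quantum spin Hall effect and the three-dimensional topological insulator extended this lesson to systems with time-reversal symmetry \cite{review}. For free fermions the possible topological insulators (TIs) and superconductors (TSCs) in the ten symmetry classes are known in every spatial dimension $d$ \cite{SRFL,Kitaev}. They form the periodic table (Table \ref{periodic}), whose period eight is the Bott period of real K-theory.

K-theory also classifies D-brane charges \cite{WittenK}. Ryu and Takayanagi \cite{RTshort,RT} turned this parallel into a construction. Their fermions are open strings between a D$p$-brane and a D$q$-brane in flat space, with a mass set by the separation. The invariant is the charge of the D$q$-branes, and a boundary is a place where the branes cross. They showed that this reproduces the table for $d\le4$.

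Their construction stops there. Let $\#$DD and $\#$ND count the Dirichlet-Dirichlet and the mixed directions of the open string. A mass requires $\#\mathrm{DD}\ge1$, and they exclude tachyons by requiring $\#\mathrm{ND}\ge4$. Thus
\be
d=9-\#\mathrm{DD}-\#\mathrm{ND}\le4 , \label{RTbound}
\ee
and three of the eight columns of the Bott period are missed. In addition, the branes are treated as probes, with no tadpole condition, and the boundaries of classes AI, AII, BDI and CII have a tachyon unless an angle is tuned \cite{RT}. Later work has related D-branes to response theory \cite{FNNRT} and to band spectra \cite{HK}, and has found TSCs on the string worldsheet \cite{KPT}. To our knowledge, the open string realization of the table has not been carried past (\ref{RTbound}).

In this paper we cover the whole period within one string theory. We use two stacks of D9-branes in type I theory on $\R^{1,d}\times X$, with $X$ compact and flat, and we replace the separation by a Wilson line $m$. The holonomy of $X$ acts differently on spinors and on vectors. A fermion can therefore pass through zero mass while the bosons that would become tachyonic at a boundary stay heavy.

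We say that a family of backgrounds, labeled by small $m$, \emph{realizes} a Dirac theory $M$ with symmetry group $G$ if:
\begin{itemize}
\item[(i)] the Ramond-Ramond (RR) tadpoles cancel, and there is no open or closed string tachyon;
\item[(ii)] the only light fermions in the string spectrum are those of $M$, with mass $m$;
\item[(iii)] every element of $G$ is induced by a symmetry of all the backgrounds in the family;
\item[(iv)] a slowly varying kink $m(y)$ has no tachyon, and its massless fermions are exactly the boundary modes of $M$.
\end{itemize}
As in Ref.\ \cite{RT}, spectra are computed at leading order in the string coupling. Our results are the following.

\emph{A. The periodic table.} A generator of each nonzero entry with $1\le d\le8$ is realized, except for class CI in $d=7$.

\emph{B. The last entry.} No type I background on a flat manifold realizes an odd element of class CI in $d=7$ in the above sense. The generator nevertheless occurs as the difference between two supersymmetric vacua, joined by a path of supersymmetric vacua that preserve the symmetries of the class.

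\emph{C. Arbitrary symmetries.} For $d=1,3,4,5,6,8$, every Dirac theory with at most $N_d$ flavors (Table \ref{models}) is realized with its full symmetry group, including rotations and reflections. The same holds in $d=2$ when all flavors have the same chirality.

Several ingredients are known. Wilson lines that undo a Scherk-Schwarz twist \cite{SS} for some open string fermions appear in Refs.\ \cite{BD,ADS,ADLP}. Dirac spectra on flat manifolds were computed in Refs.\ \cite{Pfaffle,MP}, and compactifications on them were studied in Refs.\ \cite{Acharya,DZ}. The bundle used for result B is that of Refs.\ \cite{BPS,WittenV}. What is new here is a set of manifolds and bundles that isolates the irreducible Clifford module in each dimension together with its symmetries, and the consequences A--C.

The plan is as follows. Section \ref{complex} explains the strategy, constructs the models with unitary Chan-Paton groups, and treats boundaries. Section \ref{real} constructs the models with orthogonal and symplectic groups and completes the derivation of A--C. We conclude in Sec.\ \ref{concl}. The string spectrum and the tadpoles are checked in the Appendix.

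\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{c|cccc|cccc}
class$\backslash d$&1&2&3&4&5&6&7&8\\ \hline
A&0&$\Z$&0&$\Z$&0&$\Z$&0&$\Z$\\
AIII&$\Z$&0&$\Z$&0&$\Z$&0&$\Z$&0\\ \hline
AI&0&0&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$\\
BDI&$\Z$&0&0&0&$2\Z$&0&$\Z_2$&$\Z_2$\\
D&$\Z_2$&$\Z$&0&0&0&$2\Z$&0&$\Z_2$\\
DIII&$\Z_2$&$\Z_2$&$\Z$&0&0&0&$2\Z$&0\\
AII&0&$\Z_2$&$\Z_2$&$\Z$&0&0&0&$2\Z$\\
CII&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0&0&0\\
C&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0&0\\
CI&0&0&$2\Z$&0&$\Z_2$&$\Z_2$&$\Z$&0
\end{tabular}
\end{ruledtabular}
\caption{\label{periodic}One period of the classification \cite{SRFL,Kitaev}. Reference \cite{RT} covers the left half and the column $d=0$, which has the same entries as $d=8$.}
\end{table}

\section{D-brane Construction with Complex Chan-Paton Factors}
\label{complex}

\subsection{Basic Strategy}

\subsubsection{Dirac theories and their symmetries}
\label{dirac}

We write all fermions in a Majorana basis. A Dirac theory is a real vector space $M$ with the field equation
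\be
\partial_t\lambda=\Big(\sum_{i=1}^d\gamma_i\partial_i+m\beta\Big)\lambda . \label{Dirac}
\ee
The $\gamma_i$ are symmetric, $\beta$ is antisymmetric, they all anticommute, and $\gamma_i^2=1$, $\beta^2=-1$. We call an irreducible module of this Clifford algebra one \emph{flavor}. Its real dimension and its commutant $\K_d$ are \cite{ABS}
\be
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
\dim&2&2&4&8&16&16&32&32\\
\K_d&\R&\R&\R&\C&\HH&\HH&\HH&\C
\end{array} \label{dims}
\ee
The flavor group of $N$ copies is O($N$), U($N$) or Sp($N$) for $\K_d=\R,\C,\HH$. The irreducible module is unique except for $d=2,6$. There it comes in two chiralities, $\omega=\gamma_1\cdots\gamma_d\beta=\pm1$, and the flavor group has one factor for each multiplicity $N_\pm$.

A symmetry is an orthogonal matrix $g$, together with $\rho\in\mathrm{O}(d)$ and $\epsilon=\pm1$, such that
\be
g\gamma(v)g^{-1}=\epsilon\,\gamma(\rho v),\qquad g\beta g^{-1}=\epsilon\beta , \label{sym}
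\ee
where $\gamma(v)=\sum_iv_i\gamma_i$. For $\epsilon=-1$ it reverses time and is antiunitary in the quantum theory.

In the ten classes $\rho=1$. The group $G$ is generated by a unitary group $G_0$ and at most one antiunitary element $T$ \cite{Kitaev,Wen}:
\begin{itemize}
\item $G_0=\{\pm1\}$ gives class D without $T$, and BDI or DIII for $T^2=+1$ or $-1$.
\item $G_0=\mathrm{U}(1)$, with unit charges, gives class A without $T$, and AIII if $T$ commutes with the real generator. If $T$ anticommutes with it, we get AI or AII for $T^2=+1$ or $-1$.
\item $G_0=\mathrm{SU}(2)$, acting on doublets, gives class C without $T$. A commuting $T$ gives CII or CI for $T^2=+1$ or $-1$.
\end{itemize}
We use one standard fact \cite{ABS,Kitaev,SRFL}. If $M$ is irreducible under $\gamma_i$, $\beta$ and $G$ together, then the phases $m>0$ and $m<0$ differ by a generator of the corresponding entry of Table \ref{periodic}. The invariant is additive under direct sums.

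\subsubsection{D9-branes on a flat manifold}

Let $X=\R^{9-d}/\Gamma$, where $\Gamma$ acts freely by orientation-preserving isometries. A spin structure is a homomorphism $s:\Gamma\to\mathrm{Spin}(9-d)$ that lifts the rotational part of $\Gamma$. The D9-branes carry a flat bundle $E$, given by $e:\Gamma\to\mathrm{SO}(32)$. We take all lengths of $X$ large in string units. The Appendix shows that (i) then holds for the bundles below, and that all light states are Kaluza-Klein modes of massless ten-dimensional fields.

The gaugino takes values in $\sS\otimes\mathfrak{so}(32)$, where $\sS=\R^{16}$ carries nine real symmetric gamma matrices with $\gamma_1\cdots\gamma_9=1$. It obeys
\be
\partial_t\lambda=\sum_{i=1}^9\gamma_i(\partial_i+\ad A_i)\lambda .\label{gaugino}
\ee
For a flat connection, the internal Dirac operator squares to the covariant Laplacian. Massless modes of any field are therefore parallel sections on $X$, that is, $\Gamma$-invariant vectors. In particular the massless gauginos form the space
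\be
M=\big(\sS\otimes\mathfrak{so}(32)\big)^\Gamma . \label{M}
\ee

\subsubsection{Separating the fermions from the bosons}
\label{angles}

Each model has a distinguished element $a\in\Gamma$ that translates $x\equiv x^9$ and may rotate other directions. We call the arguments of its eigenvalues on $\sS$ the \emph{spinor angles}, and those on $\R^{1,9}$ the \emph{vector angles}. Both sets are symmetric under a change of sign, and $0$ is a vector angle. In all our models the angles are rational multiples of $\pi$, and
\be
\text{no spinor angle is a vector angle}. \label{disjoint}
\ee
This can be read off from Table \ref{models}.

We divide the 32 branes into a moving stack, a partner, and spectators:
\be
E=V_{\theta_1}^{\oplus N}\oplus W_{\theta_2}\oplus U_{\theta_3}\oplus\cdots\oplus U_{\theta_r},\qquad \theta_1+\theta_2=w . \label{E}
\ee
Each summand is a real irreducible representation of $\Gamma$ on which $a$ has eigenvalues $e^{\pm i\theta_k}$. The spectators have rank two, and $w$ is a chosen spinor angle. We take $\theta_1,\theta_3,\dots,\theta_r,\pi$ to be linearly independent over the rationals.

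On the moving stack $a$ acts as $\exp(\theta_1J)$ with $J^2=-1$. We extend $J$ by zero to the other branes. In every model the one-form $J\,dx$ is $\Gamma$-invariant, and we turn on the flat Wilson line
\be
A=m\,J\,dx . \label{wilson}
\ee

We first find the massless states at $m=0$. The angles of $a$ on $\mathfrak{so}(32)=\Lambda^2E$ are of the form $\pm\theta_k\pm\theta_l$. By our choice, the only rational multiples of $\pi$ among them are $\theta_k-\theta_k=0$ and $\pm(\theta_1+\theta_2)=\pm w$. A massless state must be fixed by $a$. With (\ref{disjoint}), this has three consequences.
\begin{itemize}
\item[(a)] A massless gaugino has gauge angle $\pm w$. It is a string from the moving stack to the partner, so $M=(\sS\otimes V_{\theta_1}^{\oplus N}\otimes W_{\theta_2})^\Gamma$.
\item[(b)] A massless mode of the gauge field has gauge angle $0$, so it commutes with $J$.
\item[(c)] There is no massless gravitino or dilatino, since their angles are sums of a spinor angle and a vector angle.
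\end{itemize}

The operator $\gamma_9\otimes\ad J$ is $\Gamma$-invariant, so it preserves $M$ and its orthogonal complement. By (a), $(\ad J)^2=-1$ on $M$. The restriction of (\ref{gaugino}) to $M$ is then exactly (\ref{Dirac}), with
\be
\beta=\gamma_9\otimes\ad J .
\ee
Let $\mu$ be the smallest nonzero Kaluza-Klein mass at $m=0$. Since $\|\ad J\|\le2$, the other fermions have masses at least $\mu-2|m|$. This establishes (ii) once the dimension of $M$ is known.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{c|cccccccc}
$d$&$X$&$V_\theta$&$W_\theta$&spinor angles&vector angles&$w$&group&$N_d$\\ \hline
8&$S^1$&$\sC_\theta$&$\sC_\theta$&$\pi$&$0$&$\pi$&U($N$)&15\\
6&$B$&$\sH_\theta$&$\sR_\theta$&$\pm\frac\pi2$&$0,\pi$&$\frac\pi2$&Sp($N$)&7\\
4&$T^4$ bundle over $S^1$&$\sC_\theta$&$\sC_\theta$&$\pm\frac{2\pi}3,\pi$&$0,\pm\frac\pi3$&$\frac{2\pi}3$&U($N$)&15\\
3&$B\times B$&$\sR_\theta$&$\sH_\theta\boxtimes\sH_{\pi/2}$&$\pm\frac\pi2$&$0,\pi$&$\frac\pi2$&O($N$)&14\\
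2&$T^4$ bundle over $B$&$\sR_\theta$&$\sR_\theta$&$\pm\frac\pi6,\pm\frac\pi2,\pm\frac{5\pi}6$&$0,\pm\frac\pi3,\pi$&$\frac{5\pi}6$&O($N$)&15
\end{tabular}
\end{ruledtabular}
\caption{\label{models}The five basic models, with the gauge group of the moving stack. Here $B$ is the Hantzsche-Wendt manifold, and $\sC,\sR,\sH$ are defined in the text. The bound $N\le N_d$ is the condition that (\ref{E}) fit into rank 32. The models for $d=7,5,1$ are those for $d=8,6,2$ times a periodic circle, with the same $N_d$.}
\end{table}

\subsubsection{Symmetries of the background}
\label{symm}

Perturbative type I theory is invariant under all orientation-preserving isometries of ten-dimensional spacetime. Those that reverse time act antiunitarily; they are the CRT transformation \cite{WittenF} composed with rotations.

Consider $(t,\mathbf x)\to(\epsilon t,R\mathbf x)$ with $R\in\mathrm{O}(9)$ and $\det R=\epsilon$, possibly followed by a translation. Since $\epsilon R\in\mathrm{SO}(9)$, it has a lift $\Theta\in\mathrm{Spin}(9)$, which acts on $\sS$ with
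\be
\Theta\gamma(v)\Theta^{-1}=\epsilon\,\gamma(Rv). \label{Theta}
\ee
For example, time reversal with a reflection of $x^k$ has $\Theta=\pm\gamma_k$. Suppose the isometry descends to $\R^{1,d}\times X$, preserves the spin structure, and preserves $E$ and $J\,dx$ after a gauge transformation $h$. Then it is a symmetry for every $m$, and $g=\Theta\otimes\mathrm{Ad}\,h$ acts on $M$ as in (\ref{sym}).

We claim that (iii) holds for \emph{every} symmetry of $M$ under two conditions:
\begin{itemize}
\item[(S1)] the gauge group of the moving branes is isomorphic to the flavor group of $M$;
\item[(S2)] $X$ has an orientation-reversing isometry $\sigma$ that preserves the spin structure, and preserves $E$ and $J\,dx$ up to a gauge transformation.
\end{itemize}
To see this, note that the symmetries with $(\rho,\epsilon)=(1,1)$ form the flavor group. By (a), the gauge group of the moving branes acts faithfully on $M$, and it commutes with $\gamma_i$ and $\beta$. A compact Lie group is not isomorphic to a proper closed subgroup of itself, so (S1) gives the entire flavor group.

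It remains to produce one background symmetry for each pair $(\rho,\epsilon)$. Rotations of $\R^d$ give $\mathrm{SO}(d)\times\{1\}$. Time reversal with a reflection of $x^1$ gives a pair with $\det\rho=\epsilon=-1$. Time reversal with $\sigma$ gives $(1,-1)$. These generate $\mathrm{O}(d)\times\{\pm1\}$, which proves the claim.

For $d=2,6$ with $N_+\ne N_-$, condition (S2) is not needed. Equation (\ref{sym}) gives $g\omega g^{-1}=\epsilon(\det\rho)\,\omega$. Since $\mathrm{tr}\,\omega\neq0$, only pairs with $\epsilon\det\rho=1$ occur, and these have been produced without $\sigma$.

The symmetry of the background may be an extension of $G$ by elements that act trivially on $M$. This does not affect the class of $M$.

\subsection{Dimensions $d=8$ and $d=4$}

Let $\sC_\theta$ be $\R^2$, with $a$ acting as the rotation by $\theta$. For generic $\theta$ its commutant is $\C$, and
\be
\sC_\theta\otimes\sC_\phi=\sC_{\theta+\phi}\oplus\sC_{\theta-\phi}.
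\ee
In this subsection all summands of $E$ are of this type, and the moving stack has gauge group U($N$).

For $d=8$ we take a circle, $a:x\to x+L$, with $s(a)=-1$ and $w=\pi$. Each copy of $V$ contributes $\sS\otimes\sC_\pi$ to $M$, which has dimension 32. By (\ref{dims}) this is one flavor, so (S1) holds. For $\sigma$ we take $x\to-x$, with complex conjugation $c$ on each $\sC_\theta$. Both operations invert $a$, and $J$ and $dx$ both change sign. Thus (S2) holds.

For $d=4$ let $T^4=\C^2/\Lambda$ with $\Lambda=\Z[e^{i\pi/3}]^2$. The group $\Gamma$ is generated by $\Lambda$ and
\be
a:(x,z)\to(x+L,\,e^{i\pi/3}z),\qquad s(a)=-\exp\Big[\frac\pi6(\gamma_5\gamma_6+\gamma_7\gamma_8)\Big].
\ee
The lattice acts trivially on $\sS$ and $E$. The spinor angles $2\pi/3$, $-2\pi/3$ and $\pi$ have multiplicities $4$, $4$ and $8$. With $w=2\pi/3$, each copy of $V$ contributes $4+4=8$ invariant vectors, which is again one flavor. For $\sigma$ we take $(x,z)\to(-x,\bar z)$, again with $c$. It reflects three coordinates and inverts $a$, $s(a)$ and $e(a)$, so (S2) holds.

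\subsection{Dimension $d=7$}
\label{seven}

We compactify $x^8$ in the $d=8$ model on a circle with trivial $s$ and $e$, and set $N=1$. The space $M$ still has dimension 32, which is one flavor in $d=7$. The gauge group U(1) is now smaller than the flavor group Sp(1), so we exhibit the symmetries directly. Let $I=\ad J$ on $M$. It generates the U(1), and $\beta=\gamma_9I$. Four classes are given by
\be
\text{BDI: }T=\gamma_8;\qquad
\text{DIII: }T=\gamma_8I;\qquad
\text{AIII: }\mathrm{U}(1),\ T=\gamma_8;\qquad
\text{AI: }\mathrm{U}(1),\ T=\gamma_9c .
\ee
The first three operators come from time reversal with a reflection of $x^8$. For DIII this is followed by the gauge transformation $e^{\pi I/2}=I$. The last is time reversal with the $\sigma$ of the $d=8$ model. Using $cI=-Ic$ and $c^2=1$, one checks that each $T$ anticommutes with $\gamma_1,\dots,\gamma_7$ and $\beta$, and obeys the relations of its class. One flavor is irreducible, so all four are generators. Class CI is postponed to Sec.\ \ref{CI}.

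\subsection{Boundary Gapless Modes}
\label{wall}

We now prove (iv). The argument uses only Sec.\ \ref{angles}, and it applies equally to the models of Sec.\ \ref{real}. Let $y=x^d$, and let $m(y)$ increase from $-m_0$ to $m_0$, with
\be
2m_0<\mu,\qquad 4\sup|m'|<(\mu-2m_0)^2 . \label{slow}
\ee
Since $X$ is large, all these scales lie far below the string scale, and ten-dimensional Yang-Mills theory applies. The only field strength is $F_{y9}=m'J$. The profile solves the field equation where it is linear. Elsewhere it is imposed, as the bending of the brane is in Ref.\ \cite{RT}.

In background gauge, the squared masses of the fluctuations $\delta A$ are given by the spatial operator
\be
(\Delta\,\delta A)_M=-D^2\delta A_M-2[F_{MN},\delta A_N]. \label{boson}
\ee
The second term is the source of the tachyon on crossing branes \cite{NO}. The operator preserves the part of $\mathfrak{so}(32)$ that commutes with $J$, and also its orthogonal complement. On the first part it is a Laplacian, so it is nonnegative.

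On the complement there is no parallel section at $m=0$, by (b). Let $D_X$ be the covariant derivative along $X$. At each $y$ we then have $\|D_X\delta A\|\ge(\mu-2m_0)\|\delta A\|$. The last term of (\ref{boson}) has norm at most $4|m'|$. Hence
\be
\Delta\ge(\mu-2m_0)^2-4\sup|m'|>0
\ee
on the complement. There is thus no tachyon, whether it is even or odd under $T$.

The fermion operator still preserves $M$ and its complement. On the complement, minus its square is the covariant Laplacian $-D^2$ plus a term of norm at most $2|m'|$. It is therefore bounded below by $(\mu-2m_0)^2-2\sup|m'|>0$. On $M$ we have the usual domain wall problem \cite{JR}, $\partial_y\lambda=-m\gamma_d\beta\lambda$. The matrix $\gamma_d\beta$ is symmetric and traceless, and squares to one. The normalizable zero modes are
\be
\lambda\propto\exp\Big(-\int^y m\,dy'\Big)\lambda_0,\qquad \gamma_d\beta\lambda_0=\lambda_0 .
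\ee
These are precisely the boundary modes of $M$.

\section{D-brane Construction with Real and Quaternionic Chan-Paton Factors}
\label{real}

\subsection{The Hantzsche-Wendt Manifold and Basic Strategy}

In the remaining dimensions the commutant must be $\R$ or $\HH$. We arrange this with a second element of $\Gamma$, which reverses $x$ and conjugates the Chan-Paton factors. It has to act freely, and this leads to the Hantzsche-Wendt manifold $B=\R^3/\Pi$ \cite{HW}. In units of the lattice spacing, $\Pi$ is generated by
\be
a:(x,u,v)\to(x+\tfrac12,-u,-v),\qquad b:(x,u,v)\to(-x,u+\tfrac12,-v+\tfrac12).
\ee
Its defining relations are $ab^2a^{-1}=b^{-2}$ and $ba^2b^{-1}=a^{-2}$. They are satisfied by two families of representations,
\be
\sR_\theta:\ a\mapsto\text{rotation by }\theta,\quad b\mapsto\mathrm{diag}(1,-1);
\qquad\quad
\sH_\theta:\ a\mapsto e^{i\theta},\quad b\mapsto j .
\ee
The first acts on $\R^2$, and the second on $\HH$ by left multiplication. For generic $\theta$ their commutants are $\R$ and $\HH$. In both, $b$ anticommutes with $J$, so $J\,dx$ is invariant as required. The elements $a$ and $b$ rotate by $\pi$ about two perpendicular axes, so $\sH_{\pi/2}$ defines a spin structure on $B$.

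In tensor products we regard $\sH_\theta$ as $\C^2$ and complexify $\sR_\theta$. The element $b$ exchanges the two eigenvectors of $a$, with $b^2=1$ on $\sR_\theta$ and $b^2=-1$ on $\sH_\theta$. It follows that
\be
\sR_\theta\otimes\sR_\phi\cong\sH_\theta\otimes\sH_\phi\cong\sR_{\theta+\phi}\oplus\sR_{\theta-\phi}. \label{fusion}
\ee
The representation $\sR_\theta$ contains one invariant vector if $\theta\in2\pi\Z$, and none otherwise. These rules determine all the spectra below. The spectators are always of type $\sR_\theta$.

We will also need the orientation-reversing isometry $\iota:(x,u,v)\to(-x,\frac12-u,-v)$. Direct substitution gives $\iota a\iota=b^2a^{-1}$ and $\iota b\iota=b^{-2}(ab)^2b$. Both $b^2$ and $(ab)^2$ equal $-1$ on $\sH_\theta$ and $+1$ on $\sR_\theta$. Therefore
\be
\iota^*\sH_\theta=\sH_{\pi-\theta},\qquad \iota^*\sR_\theta=\sR_{-\theta}\cong\sR_\theta . \label{iota}
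\ee
The first relation is an equality of homomorphisms. Since the linear part of $\iota$ is $-1$, it shows that $\iota$ preserves the spin structure $\sH_{\pi/2}$.

\subsection{Dimensions $d=6$ and $d=5$}

For $d=6$ we take $X=B$, $V_\theta=\sH_\theta$, $W_\theta=\sR_\theta$ and $w=\pi/2$. After complexification, $\sS$ is eight copies of $\sH_{\pi/2}$, and $V_\theta$ is two copies of $\sH_\theta$. By (\ref{fusion}),
\be
\sH_{\pi/2}\otimes\sH_{\theta_1}\otimes\sR_{\theta_2}=\bigoplus_{\pm,\pm}\sR_{\pi/2\pm\theta_1\pm\theta_2}, \label{triple}
\ee
and this contains exactly one invariant vector. Each copy of $V$ therefore contributes $8\times2=16$ dimensions, which is one flavor. The gauge group is Sp($N$), so (S1) holds. This realizes all theories with one chirality. That chirality can be reversed by redefining $m\to-m$.

To include both chiralities, we use two moving stacks, $\sH_{\theta_1}^{\oplus N_+}\oplus\sH_{\pi-\theta_1}^{\oplus N_-}$, with $J=i$ on the first and $J=-i$ on the second. Two new rational angles appear in $\mathfrak{so}(32)$, up to sign:
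\begin{itemize}
\item $(\pi-\theta_1)-\theta_2=\pi/2$ is a spinor angle. It gives the light fermions between the second stack and the partner.
\item $\theta_1+(\pi-\theta_1)=\pi$ is a vector angle. The corresponding strings commute with $J$.
\end{itemize}
Thus (a)--(c) continue to hold, with two moving stacks in place of one.

By (\ref{iota}), $\iota$ exchanges a copy of $\sH_{\theta_1}$ with a copy of $\sH_{\pi-\theta_1}$, together with their Wilson lines, and it preserves the partner and the spectators. Combined with time reversal it sends $\omega\to-\omega$. Each copy in the second stack therefore gives one flavor of the opposite chirality. The gauge group is $\mathrm{Sp}(N_+)\times\mathrm{Sp}(N_-)$, so (S1) holds. When $N_+=N_-$, condition (S2) holds with $\sigma=\iota$. The rank condition is $4(N_++N_-)+2\le32$, or $N_++N_-\le7$.

For $d=5$ we take the model with one moving stack on $B\times S^1$, with trivial $s$ and $e$ along the circle. The space $M$ is unchanged, and by (\ref{dims}) it consists of $N$ flavors with flavor group Sp($N$). The reflection of the circle serves as $\sigma$.

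\subsection{Dimension $d=3$}

Let $X=B\times B$, with $a$ and $x$ taken in the first factor. We write $\boxtimes$ for the exterior tensor product, so that the complexification of $\sS$ is four copies of $\sH_{\pi/2}\boxtimes\sH_{\pi/2}$. The moving stack and the spectators are of type $\sR_\theta$ and come from the first factor.

The partner is the real form of $\sH_{\theta_2}\boxtimes\sH_{\pi/2}$. Explicitly it is $\HH=\R^4$, with the two copies of $\Pi$ acting from the left and from the right. With $w=\pi/2$, each copy of $V$ contributes
\be
4\,\dim(\sH_{\pi/2}\otimes\sR_{\theta_1}\otimes\sH_{\theta_2})^\Pi\;\dim(\sH_{\pi/2}\otimes\sH_{\pi/2})^\Pi=4 .
\ee
This is one Majorana flavor, and the gauge group is O($N$). For $\sigma$ we take $\iota$ on the second factor. It preserves everything, because only $\sH_{\pi/2}$ comes from that factor. Hence (S1) and (S2) hold.

\subsection{Dimensions $d=2$ and $d=1$}

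For $d=2$ we let $\Pi$ act on the torus $T^4=\C^2/\Lambda$ used for $d=4$, by
\be
a:z\to e^{i\pi/3}z,\qquad b:z\to\bar z ,
\ee
and we set $X=(\R^3\times T^4)/\Pi$. The action is free because it is free on $\R^3$. In terms of the quaternion $q=z_1+z_2j$, it reads $a:q\to e^{i\pi/3}q$ and $b:q\to jqj^{-1}$. It therefore lifts to $\mathrm{Spin}(4)=\mathrm{Sp}(1)\times\mathrm{Sp}(1)$, with half-spinors $\sH_{\pi/3}$ and $\sH_0$. We let $\Lambda$ act trivially on $\sS$ and $E$. Then
\be
\sS\otimes\C=2\,\sH_{\pi/2}\otimes(\sH_{\pi/3}\oplus\sH_0)=2\,\big(\sR_{5\pi/6}\oplus\sR_{\pi/6}\oplus2\,\sR_{\pi/2}\big).
\ee
We take $V$ and $W$ of type $\sR_\theta$, with $w=5\pi/6$. Only the two copies of $\sR_{5\pi/6}$ contribute, with one invariant vector each. Thus each copy of $V$ gives one two-component flavor. All flavors have the same chirality and the gauge group is O($N$), so every chiral theory with $N\le15$ is realized with all its symmetries.

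For $d=1$ we multiply by a periodic circle, as for $d=5$, and use its reflection as $\sigma$. This completes the derivation of result C.

\subsection{Field Theory Content}

\subsubsection{The ten classes}

To derive result A, we must check that the irreducible modules of the ten classes fit into our stacks. The unitary group $G_0$ generates the algebra $\R$, $\C$ or $\HH$. An irreducible module for this algebra and the Clifford algebra contains at most $4$, $2$ or $1$ flavors when $\K_d=\R$, $\C$ or $\HH$, respectively. Adding $T$ at most doubles it. A generator therefore has
\be
N\le 8,\ 4,\ 2\qquad\text{for}\qquad\K_d=\R,\ \C,\ \HH .
\ee
These numbers are below $N_d$. Result C thus gives all nonzero entries for $d=1,3,4,5,6,8$.

In $d=2$, the irreducible modules of classes A, C and D have a single chirality, because $\omega$ commutes with $G$. They too are covered by result C. For DIII and AII we put the $d=3$ generators of the same classes on a periodic circle. The symmetries act trivially on space, so they survive. These modules have real dimensions $4$ and $8$ \cite{SRFL}. In $d=2$, a module with $T$ contains both chiralities, each of dimension at least $2$, or at least $4$ if there is a U(1). The reduced modules are therefore irreducible. Together with Sec.\ \ref{seven}, this proves result A.

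The relation to brane charge is the same as in Ref.\ \cite{RT}. The flavor space of $M$ is the Chan-Paton space of the moving branes. If these consist of $n$ copies of the stack that gives the generator, the invariant jumps by $n$ at $m=0$, or by $n$ mod 2 for a $\Z_2$ entry. The gauge fields on the two stacks play the roles of the internal and external gauge fields of that work.

\subsubsection{Crystalline phases}

Result C places no restriction on $\rho$ in (\ref{sym}). It therefore applies to the Dirac Hamiltonians that describe TIs and TSCs protected by ordinary or magnetic point groups \cite{CC,Shiozaki}. In $d=3$ the bound $N\le14$ allows every charge-conserving Dirac Hamiltonian of size up to $28\times28$, and every Bogoliubov-de Gennes one of size up to $56\times56$. All are realized on the one manifold $B\times B$.

\subsection{Class CI in $d=7$}
\label{CI}

For this entry the operator $\gamma_1\cdots\gamma_7T\beta$ commutes with the Clifford algebra and with $G$, and squares to one. Its sign distinguishes the two irreducible modules, which both have dimension 32. Reversing the mass of one of them changes
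\be
\nu(\beta)=\frac1{64}\,\mathrm{tr}\,(\gamma_1\cdots\gamma_7T\beta) \label{nu}
\ee
by $\pm1$. Hence two symmetric masses on the same space differ by $\nu(\beta)-\nu(\beta')$ generators.

We first show the obstruction. The only compact orientable flat surface is $T^2$. Its continuous isometries are abelian, so the SU(2) must be a gauge symmetry. Since $\Gamma$ acts on $\sS$ only by signs, the massless gauginos form $\sS\otimes P$ for some real representation $P$ of SU(2). A real representation made of doublets has dimension divisible by four. Thus $\dim M$ is a multiple of 64, and $M$ contains an even number of irreducible modules. The jump under $m\to-m$ is then even. No odd element can satisfy (ii) and (iii).

We can evade this argument by letting the path of vacua turn a corner. Consider type I theory on $T^2$ with periodic fermions and without vector structure. The holonomies along $x^8$ and $x^9$ act on $\R^{32}=\HH^8$ by left multiplication with $i$ and $j$. This is a consistent supersymmetric vacuum with gauge group Sp(8), and its massless gauginos are in the adjoint representation \cite{BPS,WittenV}. The reflection of $x^8$ preserves the bundle after conjugation by $j$, which commutes with Sp(8).

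Choose a subgroup $\mathrm{SU}(2)\times\mathrm{SU}(2)'\times\mathrm{Sp}(6)$, and take the first factor as $G_0$. A small generic Sp(6) Wilson line along $x^9$ makes all doublets massive except those in $(\mathbf2,\mathbf2')$. These form $\sS\otimes\HH$. Here $\mathrm{SU}(2)$ acts on $\HH$ from the right, and the generators $I_1,I_2,I_3$ of $\mathrm{SU}(2)'$ act as left multiplication by $i,j,k$. Now turn on
\be
A=m_1I_1\,dx^9+m_2I_2\,dx^8,\qquad m_1m_2=0 .
\ee
This connection is flat, so it is supersymmetric and has no tachyon.

Combine time reversal with the reflection of $x^8$ and with the gauge transformation $I_1\in\mathrm{SU}(2)'$. Both $dx^8$ and $I_2$ change sign, so this is a symmetry on both branches. It acts on the doublets as $T=\gamma_8I_1$. This operator commutes with $G_0$ and has $T^2=-1$, as class CI requires.

On the branch $m_1>0$ the mass matrix is $\beta=\gamma_9I_1$, and on the branch $m_2>0$ it is $\beta'=\gamma_8I_2$. We find
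\be
\gamma_1\cdots\gamma_7T\beta=-1,\qquad \gamma_1\cdots\gamma_7T\beta'=\gamma_1\cdots\gamma_7I_3 .
\ee
The space has dimension 64 and the second matrix is traceless. Hence $\nu(\beta)=-1$ and $\nu(\beta')=0$. The two branches meet at $m_1=m_2=0$ and differ by a generator, which proves result B.

After T-duality, one pair of D7-branes sits on an O7$^+$-plane. A second pair approaches it along one axis and leaves along the other. This model also contains massless fermions that are not doublets, and extra gauge bosons become light at the corner. The argument of Sec.\ \ref{wall} does not apply to it, and we make no claim about the stability of its wall.

\subsection{Comments}

The range $d\le8$ cannot be enlarged in type I theory. For $d=9$ there is no internal space and hence no Wilson line. All the gauginos have the same chirality, so they admit no Lorentz-invariant mass term.

The number 32 entered only through the tadpole condition. It bounds the multiples of a generator that one stack can carry, whereas the probe branes of Ref.\ \cite{RT} can be taken in any number.

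Except in Sec.\ \ref{CI}, supersymmetry is broken. The metric moduli and the Wilson lines are flat directions at leading order, but they acquire a potential at one loop. A fractional RR flux, induced by Chern-Simons invariants of the flat connections \cite{triples}, can contribute at the same order. We do not stabilize these moduli. The nonsupersymmetric brane pairs of Ref.\ \cite{RT} likewise feel a force at one loop.

\section{Conclusions}
\label{concl}

The bound $d\le4$ is a property of untwisted brane pairs in flat space, and not of string theory. Once the internal holonomy separates the spinor angles from the vector angles, parallel D9-branes produce a generator of every entry in a full Bott period. The three Clifford commutants $\C$, $\R$ and $\HH$ appear as the three types of flat Chan-Paton bundle. The same construction cancels the tadpoles, removes the boundary tachyons of Ref.\ \cite{RT}, and includes point group symmetries.

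Some questions remain. We have not found a tachyon-free wall for the generator of class CI in $d=7$. Result C does not cover general symmetry groups in $d=7$, or theories with both chiralities in $d=2$. Finally, the invariants considered here are those of free fermions. It would be interesting to follow the gauge theories on these branes to strong coupling.

\appendix
\section{String Spectra and Tadpoles}

\subsection{Absence of Tachyons}

Open strings on D9-branes obey Neumann conditions in all directions. They have no winding, and $\Gamma$ acts only by projecting their states. With a flat connection, the squared masses are $n/\alpha'+p^2$. Here $n\ge0$ is the level after the GSO projection, and $p^2\ge0$ is an eigenvalue of a covariant Laplacian on $X$. There is no tachyon, and the light states come from $n=0$. The same reasoning applies to untwisted closed strings.

A closed string twisted by a nontrivial element of $\Gamma$ is stretched over at least the length $\ell$ of the shortest closed geodesic. Its left and right zero-point energies are each at least $-1/2$. Its squared mass is therefore at least
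\be
\Big(\frac{\ell}{2\pi\alpha'}\Big)^2-\frac2{\alpha'} .
\ee
All twisted states are massive when $\ell>2\pi\sqrt{2\alpha'}$.

\subsection{Ramond-Ramond Charges}

Since $\Gamma$ acts freely, the only orientifold plane is the O9-plane. Its ten-form tadpole is canceled by the 32 D9-branes. Torsion charges in K-theory must cancel as well \cite{Uranga}. For this it is enough that $E$ and $TX$ are stably trivial as topological bundles, which we now check.

For $d=8,7,4$, both are orientable bundles pulled back from a circle, so they are trivial.

For the other models we use the fact that a real bundle on a three-manifold is stably trivial when $w_1=w_2=0$. The bundle $TB$ is trivial. Each $\sH_\theta$ is an SU(2) bundle on a three-manifold, so it is trivial, and hence so is the partner bundle for $d=3$.

Each $\sR_\theta$ deforms to $\sR_0=1\oplus\mathcal L$, where $\mathcal L$ is the real line bundle with $a\mapsto1$ and $b\mapsto-1$. The sum $\mathcal L\oplus\mathcal L=\mathcal L\otimes\C$ is the square of the complex line bundle with $a\mapsto1$ and $b\mapsto i$, and this assignment respects the relations of $\Pi$. Thus $\mathcal L\oplus\mathcal L$ has $w_1=w_2=0$, and any pair of bundles of type $\sR_\theta$ is stably trivial.

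The number of such summands in $E$ is even, because the other summands have rank four and the total rank is 32. For $d=2,1$, the tangent bundle of the $T^4$ fiber is $\sR_{\pi/3}\oplus\sR_{\pi/3}$, which is also such a pair. This completes the check of (i).

\end{document}
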